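\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{notation}[theo]{Notation}

\newcommand\Po{\operatorname{Po}}
\newcommand\cell{\operatorname{cell}}
\newcommand\colim{\operatorname{colim}}
\newcommand\id{\operatorname{id}}
\newcommand\ca{\mathcal{A}}
\newcommand\ck{\mathcal{K}}
\newcommand\cx{\mathcal{X}}
\newcommand\dn{{\downarrow}}
\newcommand\sdn{{\downdownarrows}}


\begin{document}
\title[A fat small object argument of fixed shape]
{On a fat small object argument of fixed shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fat small object argument of Makkai, Rosick\'y and Vok\v r\'\i nek turns a transfinite composite of pushouts into the composite of a $\kappa$-good $\kappa$-directed diagram. We give a short proof in which the shape of the diagram is chosen in advance and the given cell complex is lifted, one cell at a time, along the colimit functor.
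\end{abstract}

\maketitle

\section{Introduction}
Cofibrant objects of a combinatorial model category are retracts of cell complexes. A cell complex is given by a transfinite chain, and the terms of this chain are usually large even when all the cells are small. Lurie \cite[A.1.5]{L} replaced chains by diagrams over well-founded posets with small principal initial segments. Makkai, Rosick\'y and Vok\v r\'\i nek \cite[Theorem 4.11]{MRV} proved that these diagrams can be made $\kappa$-directed: in a cocomplete category, a transfinite composite of pushouts of morphisms with $\kappa$-presentable domains is the composite of a $\kappa$-good $\kappa$-directed diagram whose links are again such pushouts. This is their \textit{fat small object argument}. It implies that the cofibrant objects of a $\kappa$-combinatorial model category are $\kappa$-filtered colimits of $\kappa$-presentable cofibrant ones. Later uses can be found in \cite{He} and \cite{CKR}.

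The proof in \cite{MRV} builds the poset and the diagram together. Each cell adds a copy of a principal filter to the poset. At a limit step, $\kappa$-directedness may be lost. It is restored by a second transfinite construction, and one has to know that this does not change the colimit \cite[4.9 and 4.10]{MRV}. Lurie's trees need a completion of the same kind to become directed. Henry \cite[Section 4]{He} reformulates the results of \cite{L} and \cite{MRV} in the language of Reedy diagrams, while Simpson \cite{S} studies the filtered category of small cell complexes included in a given one.

We will show that the poset need not change at all. We fix one $\kappa$-good $\kappa$-directed poset $P$, which has nothing to do with the category $\ck$, and we lift the cell complex along the functor $\colim\colon\ck^P\to\ck$. An attaching map lifts because $P$ is $\kappa$-directed, and the cell is then attached as a free diagram at an unused element of $P$. Everything else follows from the fact that colimits commute with colimits. No subcomplexes are defined, no diagram is extended to a larger poset, and there is nothing to repair at limit steps. As a by-product, the shape depends only on $\kappa$ and on the length of the complex.

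The ingredients are familiar. Free diagrams are the cells of the projective model structure \cite[11.5 and 11.6]{Hi}. Factoring an attaching map through one object of a diagram and pushing out above that object is also the successor step of \cite{MRV}. Our poset is obtained by freely adding upper bounds, as in \cite[4.10]{MRV}, though only once and with no diagram present. What we have not seen before is the use of a shape fixed beforehand. The proof of Theorem~\ref{main} relies only on Lemmas~\ref{free} and~\ref{shape}. For completeness, we also recall its converse and deduce the result on cofibrant objects.

\section{Cellular morphisms}
Throughout, $\kappa$ is an infinite regular cardinal and $\ck$ is a cocomplete category with initial object $0$. A poset is \textit{$\kappa$-directed} if each subset with fewer than $\kappa$ elements has an upper bound. An object $X$ is \textit{$\kappa$-presentable} if $\ck(X,-)$ preserves $\kappa$-directed colimits. Our terminology is that of \cite{MRV}.

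\begin{notation}
Let $\cx$ be a class of morphisms of $\ck$.

(1) $\Po(\cx)$ consists of all isomorphisms and all pushouts of members of $\cx$.

(2) A chain $(A_\alpha)_{\alpha\leq\lambda}$ is \textit{smooth} if $A_\alpha=\colim_{\beta<\alpha}A_\beta$ for all limit ordinals $\alpha\leq\lambda$. Its \textit{length} is $\lambda$ and its \textit{composite} is $A_0\to A_\lambda$. We write $\cell(\cx)$ for the class of composites of smooth chains whose steps $A_\alpha\to A_{\alpha+1}$ lie in $\Po(\cx)$.

(3) An object $K$ is \textit{$\cx$-cellular} if $0\to K$ lies in $\cell(\cx)$. It is \textit{$\cx$-cofibrant} if $0\to K$ is a retract, in the category of morphisms, of a member of $\cell(\cx)$.
\end{notation}

\section{Free diagrams}
Let $P$ be a poset. For $x\in P$ we put $\dn x=\{y\mid y\leq x\}$ and $\sdn x=\{y\mid y<x\}$. Colimits in $\ck^P$ are pointwise. The functor $\colim\colon\ck^P\to\ck$ preserves them, being left adjoint to the constant diagram functor.

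\begin{defi}
A diagram $D\colon P\to\ck$ is \textit{smooth at} $x$ if the canonical morphism $\colim_{y<x}Dy\to Dx$ is invertible.

For $p\in P$ and $X\in\ck$, the \textit{free diagram} $p\cdot X$ has the value $X$ at all $x\geq p$, with identities between these values, and the value $0$ elsewhere. A morphism $g\colon X\to Y$ induces $p\cdot g\colon p\cdot X\to p\cdot Y$.
\end{defi}

\begin{lemma}\label{free}
\textup{(1)} Morphisms $p\cdot X\to D$ correspond to morphisms $X\to Dp$. We have $\colim(p\cdot X)=X$, and the colimit of $p\cdot X\to D$ is the composite $X\to Dp\to\colim D$.

\textup{(2)} The diagram $p\cdot X$ is smooth at each $x\neq p$.

\textup{(3)} Diagrams smooth at a given $x$ are closed under colimits in $\ck^P$.
\end{lemma}
\begin{proof}
(1) A natural transformation $p\cdot X\to D$ is determined by its component at $p$, which is arbitrary. For constant $D$, this says that $X$ is the colimit of $p\cdot X$, with the identity as the component at $p$. The last claim follows.

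(2) If $x\not\geq p$, all the values on $\dn x$ are $0$. If $x>p$, apply (1) to the poset $\sdn x$.

(3) Both $D\mapsto\colim_{y<x}Dy$ and $D\mapsto Dx$ preserve colimits.
\end{proof}

\section{Good colimits}
\begin{defi}
A poset $P$ is \textit{$\kappa$-good} if it is well-founded, has a least element $\bot$, and $|\dn x|<\kappa$ for all $x\in P$. If $\sdn x$ has a greatest element $x^-$, then $x$ is \textit{isolated} and $x^-$ is its \textit{predecessor}. The remaining elements $x\neq\bot$ are \textit{limit} elements.

A diagram $D\colon P\to\ck$ is \textit{$\kappa$-good} if $P$ is $\kappa$-good and $D$ is smooth at all limit elements. Its \textit{links} are the morphisms $Dx^-\to Dx$ for isolated $x$, and its \textit{composite} is $D\bot\to\colim D$.
\end{defi}

Note that $D$ is smooth at an isolated element exactly when the link at this element is invertible.

\begin{lemma}\label{shape}
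For each cardinal $\mu>0$ there is a $\kappa$-good $\kappa$-directed poset in which every element is the predecessor of at least $\mu$ isolated elements.
\end{lemma}
\begin{proof}
We take a set of terms, ordered by the subterm relation. Start from a symbol $\bot$ and, whenever $\sigma<\mu$ and $S$ is a non-empty set of fewer than $\kappa$ terms, form a new term $\sigma(S)$. Since $\kappa$ is regular, this process closes after $\kappa$ stages and yields a set $P$. The order generated by $s<\sigma(S)$ for $s\in S$ is well-founded, because each $s\in S$ appears at an earlier stage than $\sigma(S)$. We have
\[
\sdn\sigma(S)=\bigcup_{s\in S}\dn s.
\]
So, by induction, each $\dn x$ contains $\bot$ and has fewer than $\kappa$ elements. Finally, $\sigma(S)$ is an upper bound of $S$, and each of the $\mu$ terms $\sigma(\{x\})$ is isolated with predecessor $x$.
\end{proof}

We can now prove \cite[Theorem 4.11]{MRV}, together with the additional claim about the shape.

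\begin{theo}\label{main}
Suppose that $\ck$ is cocomplete and that each member of the class $\cx$ has a $\kappa$-presentable domain. For every $f\in\cell(\cx)$ there is a $\kappa$-good $\kappa$-directed diagram $D\colon P\to\ck$ whose links lie in $\Po(\cx)$ and whose composite is $f$. The poset $P$ can be chosen to depend only on $\kappa$ and on the length of a chain presenting $f$.
\end{theo}
\begin{proof}
Let $f$ be the composite of a smooth chain $(A_\alpha)_{\alpha\leq\lambda}$ in which $A_\alpha\to A_{\alpha+1}$ is a pushout of $g_\alpha\colon X_\alpha\to Y_\alpha$ along $u_\alpha\colon X_\alpha\to A_\alpha$. Here $g_\alpha\in\cx$, or $g_\alpha=\id_0$ if the step is just an isomorphism. Take $P$ from Lemma~\ref{shape}, for a cardinal $\mu$ greater than $\kappa$ and $\lambda$.

We construct a smooth chain $(D_\alpha)_{\alpha\leq\lambda}$ in $\ck^P$ which $\colim$ sends to the chain $(A_\alpha)_{\alpha\leq\lambda}$, together with isolated elements $p_\alpha$, $\alpha<\lambda$. Put $D_0=\bot\cdot A_0$ and take colimits at limit ordinals. Suppose that $D_\alpha$ is given. Since $P$ is $\kappa$-directed, $u_\alpha\colon X_\alpha\to\colim D_\alpha$ factors through some $D_\alpha x$. The set $\bigcup_{\beta<\alpha}\dn p_\beta$ has fewer than $\mu$ elements, so we can choose an isolated $p_\alpha$ with predecessor $x$ such that
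\begin{equation}\label{fresh}
p_\alpha\not\leq p_\beta\quad\text{for all }\beta<\alpha.
\end{equation}
Use $X_\alpha\to D_\alpha x\to D_\alpha p_\alpha$ to form the pushout
\[
\xymatrix@C=40pt{
D_\alpha \ar[r] & D_{\alpha+1} \\
p_\alpha\cdot X_\alpha \ar[u] \ar[r]_{p_\alpha\cdot g_\alpha} & p_\alpha\cdot Y_\alpha \ar[u]
}
\]
By Lemma~\ref{free}(1), $\colim$ sends this square to the pushout of $g_\alpha$ along $u_\alpha$, that is, to $A_\alpha\to A_{\alpha+1}$. This completes the construction. It has two properties.
\begin{enumerate}
\item[(a)] The morphism $D_\alpha y\to D_{\alpha+1}y$ is a pushout of $g_\alpha$ if $y\geq p_\alpha$, and is invertible otherwise.
\item[(b)] The diagram $D_\alpha$ is smooth at each element other than $\bot$ and the $p_\beta$, $\beta<\alpha$.
\end{enumerate}
Indeed, (a) holds because pushouts are pointwise, and (b) follows by induction from Lemma~\ref{free}(2) and (3).

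Put $D=D_\lambda$. By (a), $A_0=D_0\bot\to D\bot$ is invertible, so the composite of $D$ is $\colim D_0\to\colim D_\lambda$, which is $f$. By (b), $D$ is smooth at all limit elements, and its links at isolated elements other than the $p_\alpha$ are invertible. It remains to examine the link at $p=p_\alpha$, which is the bottom of the square
\[
\xymatrix{
D_\alpha p^- \ar[r] \ar[d] & D_\alpha p \ar[d] \\
Dp^- \ar[r] & Dp
}
\]
The top is invertible by (b) and \eqref{fresh}. By (a) and \eqref{fresh}, the steps after $D_\alpha\to D_{\alpha+1}$ are invertible on $\dn p$. Hence, again by (a), the left side is invertible and the right side is a pushout of $g_\alpha$. Thus the link is a pushout of $g_\alpha$ and lies in $\Po(\cx)$.
\end{proof}

\begin{rem}\label{small}
(1) Each cell gives one link of $D$, and all the other links are invertible. This redundancy allows one poset to serve for all complexes of a given length.

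(2) By (a), the chain $(D_\alpha x)_{\alpha\leq\lambda}$ shows that $D\bot\to Dx$ lies in $\cell(\cx)$. It attaches just the cells with $p_\alpha\leq x$, and there are fewer than $\kappa$ of them.

(3) If the domain of $f$ and the codomains of the members of $\cx$ are $\kappa$-presentable too, then so is every $Dx$. This follows by well-founded induction on $x$, since $\kappa$-presentable objects are closed under $\kappa$-small colimits \cite[1.16]{AR}.
\end{rem}

The converse of Theorem~\ref{main} is \cite[4.5]{MRV}; we recall its proof.

\begin{coro}
Under the assumptions of Theorem~\ref{main}, $\cell(\cx)$ is exactly the class of composites of $\kappa$-good $\kappa$-directed diagrams with links in $\Po(\cx)$.
\end{coro}
\begin{proof}
Given such a diagram $D\colon P\to\ck$, extend the order of $P$ to a well-ordering. The colimits of $D$ over the non-empty initial segments $S$ of this well-ordering form a smooth chain from $D\bot$ to $\colim D$. Let $x$ be the first element outside $S$. A cocone on $S\cup\{x\}$ consists of a cocone on $S$ and a morphism out of $Dx$ which agree on $\sdn x$. So the corresponding step of the chain is a pushout of $\colim_{y<x}Dy\to Dx$, which is a link or an isomorphism.
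\end{proof}

\section{Applications}
The next statement is \cite[5.1]{MRV}. There the passage to retracts is referred to \cite[2.3.11]{MP}; we spell out the standard argument.

\begin{coro}\label{cofibrant}
Suppose that $\ck$ is cocomplete and that $\cx$ is a class of morphisms between $\kappa$-presentable objects. Then each $\cx$-cofibrant object is a $\kappa$-filtered colimit of $\kappa$-presentable $\cx$-cellular objects.
\end{coro}
\begin{proof}
Let $0\to K$ be a retract of a morphism $A\to B$ in $\cell(\cx)$. Pushing the latter out along the retraction $A\to0$, we see that $K$ is a retract of a cellular object $C$. By Theorem~\ref{main} and Remark~\ref{small}, $C=\colim D$ for a $\kappa$-directed diagram $D\colon P\to\ck$ of $\kappa$-presentable cellular objects. Let $\ca$ be the small full subcategory of $\ck$ on the objects $Dx$. For each object $Z$, there is a morphism
\[
\varepsilon_Z\colon\colim(\ca/Z\to\ck)\longrightarrow Z,
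\]
natural in $Z$.

Each object of $\ca/C$ factors through some $Dx\to C$, and any two such factorizations become equal further in $D$. Hence $P\to\ca/C$ is cofinal and $\varepsilon_C$ is invertible. Also, $\ca/C$ is $\kappa$-filtered: to get a cocone on a $\kappa$-small diagram, factor its objects through a common $Dx$, and enlarge $x$ until the fewer than $\kappa$ required triangles commute.

Now $\varepsilon_K$ is a retract of $\varepsilon_C$, so it is invertible. The category $\ca/K$ is a retract of $\ca/C$, so it is $\kappa$-filtered: a $\kappa$-small diagram in $\ca/K$ has a cocone in $\ca/C$, and the retraction carries this cocone back.
\end{proof}

\begin{rem}
(1) Taking for $\cx$ the generating cofibrations of a $\kappa$-combinatorial model category, which have $\kappa$-presentable domains and codomains, we obtain the result on cofibrant objects quoted in the introduction.

(2) If $\cx$ is a set of morphisms with $\kappa$-presentable domains, the ordinary small object argument factors any morphism as a member of $\cell(\cx)$ followed by a morphism with the right lifting property with respect to $\cx$. Applying Theorem~\ref{main} to the first factor gives \cite[Theorem A.1]{MRV}.
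\end{rem}

\end{document}
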